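\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\bir}{bir}
\DeclareMathOperator{\dth}{dth}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\Cut}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\ty}[2]{\langle #1,#2\rangle}

\title{Fibered Barcode Queries in Nearly Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a bipersistence module given by a presentation with $m$ rows and columns whose grades span a grid of $\kappa\le m^2$ points. The augmented arrangement of Lesnick and Wright reports the barcode of $M$ along a generic line in time $O(\log\kappa)$ plus the size of the output. Its size is $O(m\kappa^2)$, and its worst-case size and construction time are $O(m^5)$. We achieve the same query time, for all lines of non-negative slope, with a data structure of size $O(m\kappa)$ that is built in time $O(m^3)$. For coarse grids we give a second structure, of size $O(\kappa^2\log\kappa)$. We then prove that in the pointer machine model this query time requires size $\kappa^{1-o(1)}\min(m,\kappa)$, over every field. This determines the optimal size in that model up to a factor $\kappa^{o(1)}$, for all $m$ and $\kappa$. In terms of $m$ alone, the optimal exponent is three.
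\end{abstract}

\section{Introduction}

\subsection{Overview}
A persistence module with two parameters has no barcode in the usual sense, but its restriction to any line of non-negative slope has one. The family of these barcodes, the \emph{fibered barcode} \cite{cerri,LW15}, is a basic invariant in multiparameter persistence. The software RIVET lets a user drag a line across the plane and watch the barcode change. For this to be possible, the module must be preprocessed so that each barcode is obtained much faster than by matrix reduction.

Lesnick and Wright \cite{LW15,LW} solve this problem with the \emph{augmented arrangement}. They divide the space of lines into regions on which the combinatorial form of the barcode is constant, and store a template for each region. Queries are then very fast, but the bounds on space and preprocessing time are quintic in the size of the presentation. For that reason they suggest first rounding the grades to a coarse grid, which changes the module.

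In this paper we ask how much space such fast queries really need. We lower both quintic bounds to cubic ones, so that preparing for all lines costs asymptotically no more than the worst case of the standard reduction on one line. We also show that the new space bound is nearly optimal in the model customarily used for geometric reporting problems.

\subsection{The Fibered Barcode}
Fix a field $\F$. A \emph{bipersistence module} $M$ is a functor from the product poset $\R^2$ to $\F$-vector spaces. We assume that $M$ is the cokernel of a map $\eta\colon F\to F'$ of finitely generated free modules, given by a \emph{presentation matrix} $Q$. Each row and column of $Q$ has a \emph{grade} in $\R^2$, and an entry vanishes unless its row grade is at most its column grade. The space $M_a$ is the cokernel of the submatrix with grades at most $a$. We do not require $Q$ to be minimal.

Let $m$ be the total number of rows and columns. Let $G$ be the smallest product grid containing the grades, say with $\kappa_x$ distinct $x$-coordinates and $\kappa_y$ distinct $y$-coordinates, and put
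\[\kappa=\kappa_x\kappa_y\le m^2,\qquad n=\kappa_x+\kappa_y\le\min(2m,\kappa+1).\]
We assume $\kappa\ge2$ and take logarithms to base $2$. For a line $\ell$ with slope in $[0,\infty]$, let $\B^\ell$ be the barcode of the restriction of $M$ to $\ell$, and let $|\B^\ell|$ be its number of bars, counted with multiplicity. The fibered barcode is the map $\ell\mapsto\B^\ell$.

\subsection{The Augmented Cutting}
We call our main data structure the \emph{augmented cutting} $\Cut(M)$. It has a layer for each scale $k$, a power of two, and this layer serves the lines with at most $k$ bars. A layer divides the space of lines into triangles. The barcode may take many combinatorial forms on one triangle, but each form is recovered from a single stored template by $O(k)$ corrections.

Two facts make this work. First, the template of $\ell$ is a polynomial of degree two in the bits recording which grid points lie above $\ell$. As a result, each correction depends only on one of these bits and on the slope of $\ell$ (Lemma~\ref{lem:local}). Second, bars begin and end on $O(m)$ axis-parallel segments, and only $O(mk)$ crossings of these segments lie on lines with $O(k)$ bars (Lemma~\ref{lem:shallow}). This keeps the layers with small $k$ affordable.

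\subsection{Main Results}
As in \cite{LW}, our algorithms run on a real RAM with unit-cost arithmetic in $\F$. Fix $\omega\in(2,3)$ such that $s\times s$ matrices over $\F$ can be multiplied in time $O(s^\omega)$. Strassen's $\omega=\log 7$ will do \cite{strassen}.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item $\Cut(M)$ has size $O(m\kappa)$.
\item $\Cut(M)$ can be computed deterministically from $Q$ in time $O(m^\omega n^{3-\omega})$, and hence in time $O(m^3)$, with $O(m^2+mn^2)$ memory.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:query}
For every line $\ell$ with slope in $[0,\infty]$, the barcode $\B^\ell$ can be obtained from $\Cut(M)$ in time $O(\log\kappa+|\B^\ell|)$.
\end{theorem}

The corresponding bounds in \cite{LW} are size $O(m\kappa^2)$, time $O(m^3\kappa+\kappa^2(m+\log\kappa))$ and memory $O(m^2+m\kappa^2)$. There, the query time for a degenerate line is bounded using the barcode of a nearby line, which can be much larger.

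When $m$ is much larger than $\kappa$, the size can be made independent of $m$.

\begin{theorem}\label{thm:coarse}
There is a data structure of size $O(\kappa^2\log\kappa)$, computable in polynomial time, that reports $\B^\ell$ in time $O(\log\kappa+|\B^\ell|)$ if $\ell$ avoids $G$ or is parallel to an axis. For other lines, the time is that for a slightly raised copy of $\ell$.
\end{theorem}

Our last theorem shows that these sizes are nearly optimal. It uses Chazelle's pointer machine model \cite{chazelle90}, which we recall in Section~\ref{sec:lower}. The model covers the augmented arrangement and both of our structures.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. For every field $\F$, all integers $m,\kappa$ with $2\le\kappa\le m^2$, and every $\lambda\ge1$, there is a module with a presentation having at most $m$ rows and columns and at most $\kappa$ grid points, for which every pointer structure with query cost at most $\lambda(\log\kappa+|\B^\ell|)$ has size at least
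\[\kappa\min(m,\kappa)\cdot2^{-C\sqrt{\lambda\log\kappa}}.\]
\end{theorem}

In particular, the worst-case size needed in this model for query time $O(\log m+|\B^\ell|)$ lies between $m^3/2^{O(\sqrt{\log m})}$ and $O(m^3)$.

\begin{remark}
The lower bound remains $\kappa^{1-o(1)}\min(m,\kappa)$ whenever $\lambda=o(\log\kappa)$. We do not close the subpolynomial gap between the two bounds. Also, Theorem~\ref{thm:lower} does not apply to unrestricted RAM data structures, for which the existence of a substantially smaller solution remains open.
\end{remark}

\subsection{Related Work}
\subsubsection*{Queries of Barcodes}
The bounds of \cite{LW} are the best that we know of for this query time. Hickok \cite{hickok} adapted the augmented arrangement to persistence diagram bundles. Other approaches share work between nearby filtrations, but still perform matrix operations at query time \cite{vineyards,luo,kerber}. We know of no earlier lower bound for the problem.

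\subsubsection*{Cubic Descriptions of the Rank Invariant}
The fibered barcode is determined by the signed barcode \cite{BOO}, and also by the generalized persistence diagram. Morozov and Patel \cite{MP} show that the latter has at most cubic size and give an output-sensitive algorithm for it. Clause, Dey, M\'emoli and Wang \cite{meta} state a cubic time bound for computing the signed barcode of a simplex-wise bifiltration. Reading one barcode directly from these descriptions takes a pass over the whole object.

Our proofs do not invoke these results, but they share ideas with them. Formula~\eqref{eq:T} expresses the path invariance of \cite{MP}, and its quadratic expansion is essentially the signed barcode. The staircases in Lemma~\ref{lem:tracks} are close to the birth curves of \cite{MP}, and our walls are close to the end-curves of \cite{BOST}.

\subsubsection*{Geometric Data Structures}
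We use hierarchical cuttings \cite{chazelle93}, fractional cascading \cite{CG}, and the sampling argument of Clarkson and Shor \cite{CS}. Keeping one cutting for each output size is in the spirit of shallow cuttings \cite{matousek}. The counting step of our lower bound follows Chazelle and Rosenberg \cite{chazelle90,CR}. Our contribution there is the family of modules to which it is applied.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and recalls two tools. Section~\ref{sec:structure} defines $\Cut(M)$ and bounds its size. Sections~\ref{sec:query} and~\ref{sec:compute} treat queries and construction. Theorems~\ref{thm:coarse} and~\ref{thm:lower} are proved in Sections~\ref{sec:coarse} and~\ref{sec:lower}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Ranks on the Grid}
The $n$ axis-parallel lines through $G$ are the \emph{gridlines}. We write $V_p$ and $H_p$ for the vertical and horizontal gridlines through $p\in G$. The points of $G$ divide the gridlines into \emph{edges}. The gridlines divide the plane into \emph{boxes}, which we take to be closed on the left and at the bottom. Edges and boxes may be unbounded.

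The boxes form a product of two chains, with least element $\bot$ and greatest element $\top$. The module $M$ is constant on each box, and $M_\bot=0$. For boxes $a\le b$, let $\rk(a,b)$ be the rank of $M_a\to M_b$. For $a'\le a\le b\le b'$, Frobenius' inequality gives
\begin{equation}\label{eq:frob}
\rk(a,b)-\rk(a',b)\ \ge\ \rk(a,b')-\rk(a',b')\ \ge\ 0.
\end{equation}
An edge $e$ separates two boxes $e^-<e^+$. Let $\bir(e)$ and $\dth(e)$ be the dimensions of the cokernel and the kernel of $M_{e^-}\to M_{e^+}$. For $b\ge e^+$ and $a\le e^-$, put
\[\rho_e(b)=\rk(e^+,b)-\rk(e^-,b),\qquad \rho^e(a)=\rk(a,e^-)-\rk(a,e^+).\]
By \eqref{eq:frob}, $\rho_e$ is nonincreasing with maximum $\bir(e)$, and $\rho^e$ is nondecreasing with maximum $\dth(e)$. For edges with $e^+\le f^-$, define
\[\mu(e,f)=\rho_e(f^-)-\rho_e(f^+)=\rho^f(e^+)-\rho^f(e^-).\]
Set $\mu(e,f)=0$ for other pairs of edges, and $\mu(e,\infty)=\rho_e(\top)$. By the usual inclusion--exclusion formula, on any line that avoids $G$ and crosses $e$ and $f$, exactly $\mu(e,f)$ bars begin on $e$ and end on $f$. Likewise $\mu(e,\infty)$ bars begin on $e$ and never end.

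\subsection{Templates}
We identify the line $y=\theta x+\xi$, for $\theta>0$, with the point $(\theta,\xi)$ of $\HH=(0,\infty)\times\R$. The lines through $p\in G$ form the \emph{dual line} $p^*$. Let $z_p(\ell)$ be $1$ if $p$ lies strictly above $\ell$, and $0$ otherwise.

A \emph{type} is a pair $\ty{g}{g'}$, where $g$ is a gridline and $g'$ is a gridline or $\infty$. Inside these brackets, an edge stands for its gridline. For $\ell\in\HH$, let $\ell^+$ be $\ell$ raised by a sufficiently small amount. The \emph{template} of $\ell$ is the formal integer combination of types
\begin{equation}\label{eq:T}
T(\ell)=\sum_{e,f}\mu(e,f)\chi_e(\ell)\chi_f(\ell)\ty ef,
\end{equation}
where $\chi_e(\ell)$ indicates whether $\ell^+$ crosses $e$, and $\chi_\infty=1$.

The line $\ell$ meets the same boxes as $\ell^+$, except for the upper left box at each grid point on $\ell$. So $\B^\ell$ is obtained from $T(\ell)$ by replacing $\ty g{g'}$ with the interval $[\ell\cap g,\ell\cap g')$ and discarding the empty intervals. The discarded types are of the form $\ty{H_p}{V_p}$ with $p\in\ell$.

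\subsection{Cuttings and Fractional Cascading}\label{sec:tools}
A line \emph{crosses} a relatively open convex set if it meets the set without containing it. Triangles may be unbounded.

\begin{theorem}[Chazelle \cite{chazelle93}]\label{thm:cutting}
There is a constant $\varrho>1$ such that, given $W$ lines and $k\ge1$, one can compute in time $O(1+W+W^2/k)$ a tree of triangles with the following properties. The root is the plane, and each internal node is subdivided by its $O(1)$ children. Level $i$ has $O(\varrho^{2i})$ triangles. The interior of each is crossed by at most $W/\varrho^i$ of the lines, and the list of these lines is computed. The last level is the first one with $W/\varrho^i\le k$.
\end{theorem}

We call this a \emph{cutting with threshold $k$}. It has $O(1+W^2/k^2)$ nodes. Repeated and concurrent lines are handled by the usual symbolic perturbation, so the lines may carry integer weights with sum $W$.

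We also use fractional cascading \cite{CG}. Given $k$ sorted lists of total length $s$, one can build in time and space $O(k+s)$ a structure that locates a query number in all of the lists in time $O(k+\log(2+s))$.

\section{The Augmented Cutting}\label{sec:structure}

\subsection{Walls}
For each gridline and each $j\ge1$, every maximal run of consecutive edges with $\bir(e)\ge j$ spans an open segment, possibly unbounded. The same holds with $\dth$ in place of $\bir$. We call all of these segments \emph{walls}, and count them with multiplicity.

For $p\in G$, let $v(p)$ and $h(p)$ be the numbers of vertical and horizontal walls containing $p$. Let $\varepsilon(p)$ be the number of walls with endpoint $p$, plus the number of columns of $Q$ with grade $p$. The \emph{weight} of $p$ is
\[w(p)=\varepsilon(p)+\min(v(p),h(p)).\]
We name the four edges at a grid point $e_N,e_S,e_E,e_W$, by compass direction.

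\begin{lemma}\label{lem:walls}
There are at most $2m$ walls. Hence $\sum_p\varepsilon(p)\le5m$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of a vertical gridline $g$. Let $Q_e$ be the $r_e\times c_e$ submatrix of $Q$ whose rows and columns have grades on $g$ below $e$. Let $Z_e$ be the projection of $\ker\eta_{e^+}$ to these $c_e$ coordinates. The snake lemma gives
\[\bir(e)=r_e-\rank Q_e,\qquad \dth(e)=c_e-\rank Q_e-\dim Z_e.\]
All terms vanish on the lowest edge, and $r_e$, $c_e$, $\rank Q_e$ and $\dim Z_e$ do not decrease as $e$ moves up. The number of walls on $g$ is the sum of the positive increments of $\bir$ and $\dth$. It is therefore at most the number of rows and columns with grade on $g$. Horizontal gridlines are symmetric.
\end{proof}

\begin{lemma}\label{lem:lip}
For $\ell,\ell'\in\HH$, the numbers $|\B^\ell|$ and $|\B^{\ell'}|$ differ by at most $\sum\varepsilon(p)$, where the sum is over the $p\in G$ whose position (above, on, or below) is different for the two lines.
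\end{lemma}
\begin{proof}
Push each grade $p$ to the least point of $\ell$ that is at least $p$. This gives a presentation of the restriction of $M$ to $\ell$. Form $Q^\ell$ from $Q$ by keeping only the entries whose row and column grades have the same push. This matrix is block diagonal, and the cokernel of the block at $a\in\ell$ has dimension equal to the number of bars born at $a$. Thus $|\B^\ell|$ is the number of rows minus $\rank Q^\ell$.

Grades $p\le q$ have the same push exactly when $p_1=q_1$ and $q$ is on or below $\ell$, or $p_2=q_2$ and $q$ is on or above $\ell$. So each column of $Q^\ell$ depends only on the position of its own grade. Changing one column changes the rank by at most one.
\end{proof}

A \emph{route} is the graph of an increasing homeomorphism of $\R$. The \emph{depth} $\delta(p)$ is the least number of walls met by a route through $p$.

\begin{lemma}\label{lem:shallow}\mbox{}
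\begin{enumerate}[label=(\roman*)]
\item If $\ell\in\HH$ passes through $p\in G$, then $\delta(p)\le4|\B^\ell|$.
\item For every integer $k\ge2$, we have $\sum_{\delta(p)\le k}v(p)h(p)\le6mk$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Where $\ell$ crosses an edge, it meets one wall for each endpoint of a bar there. Suppose that it passes through a grid point. The walls containing this point number at most $\bir(e_N)+\bir(e_E)+\dth(e_S)+\dth(e_W)$. The map from the lower left box to the upper right box factors through each of the other two boxes. So each of the first two terms is at most the number of bars born at the point, and each of the last two is at most the number dying there. Hence $\ell$ meets at most two walls for each endpoint of a bar.

(ii) For each $p$ with $\delta(p)\le k$, fix a route $\gamma_p$ through $p$ that meets at most $k$ walls. Retain each wall independently with probability $1/k$. Form a graph on the retained walls by joining a vertical wall and a horizontal wall if they cross at such a point $p$ and $\gamma_p$ meets no other retained wall.

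We claim that this graph is a forest. Distinct edges of the graph have distinct crossing points, so a cycle gives a closed polygon with alternately horizontal and vertical sides. Let $p$ be a corner maximizing $p_1+p_2$. The two neighboring corners lie to the left of $p$ and below $p$, and so on opposite sides of $\gamma_p$. The rest of the polygon joins them within the other walls of the cycle. One of these walls must meet $\gamma_p$, which is a contradiction.

The expected number of edges is therefore at most $2m/k$. Each of the $\sum v(p)h(p)$ crossing pairs becomes an edge with probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(3k^2)$. The bound follows.
\end{proof}

\subsection{Jumps}
Let $p\in G$, and let $\theta>0$ be a slope not determined by any two grid points. The \emph{jump} $J_p(\theta)$ is the template of a line of slope $\theta$ passing just below $p$, minus the template of one passing just above $p$. We extend $J_p$ to a right-continuous step function on $(0,\infty)$.

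A \emph{track} is a right-continuous step function on $(0,\infty)$ with $O(\sqrt\kappa)$ breakpoints, each of whose values is an integer multiple of a single type.

\begin{lemma}\label{lem:tracks}
The jump $J_p$ is a sum of $O(w(p))$ tracks. If $w(p)=0$, then $J_p=0$ and $\mu(e_W,e_N)=0$ at $p$.
\end{lemma}
\begin{proof}
The lower line crosses $e_S$ and then $e_E$. The upper line crosses $e_W$ and then $e_N$. Otherwise they cross the same edges. If $f$ is a later edge or $\infty$, telescoping gives
\[\mu(e_S,f)-\mu(e_N,f)=\mu(e_W,f)-\mu(e_E,f),\]
and $f$ contributes this number times $\ty{V_p}f-\ty{H_p}f$ to the jump. Similarly, an earlier edge $f$ contributes
\[\mu(f,e_S)-\mu(f,e_N)=\mu(f,e_W)-\mu(f,e_E)\]
times $\ty f{V_p}-\ty f{H_p}$. The only other contribution is the constant
\[\mu(e_S,e_E)\ty{V_p}{H_p}-\mu(e_W,e_N)\ty{H_p}{V_p}.\]

Fix an edge $e$ at $p$. For $1\le j\le\bir(e)$, consider the boxes $b$ in the upper right quadrant of $p$ with $\rho_e(b)\ge j$. They form a down-set $D_j$ of that quadrant. For a later edge $f$, the number $\mu(e,f)$ counts the $j$ for which the ray from $p$ of slope $\theta$ leaves $D_j$ through $f$. Similarly, $\mu(e,\infty)$ counts the $j$ for which $D_j$ is the whole quadrant.

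If $D_j$ is neither empty nor the whole quadrant, it is bounded by a staircase. The pieces of this staircase are alternately vertical and horizontal and lie on distinct gridlines, so there are $O(\min(\kappa_x,\kappa_y))=O(\sqrt\kappa)$ of them. The ray meets them in order as $\theta$ grows. Hence $\sum_f\mu(e,f)(\ty{V_p}f-\ty{H_p}f)$ is a sum of at most $2\bir(e)$ tracks. The same argument with $\rho^e$ handles the earlier edges with at most $2\dth(e)$ tracks.

Using $e_S$ and $e_N$, we need at most $4v(p)+2\varepsilon(p)$ tracks. Using $e_W$ and $e_E$, we need at most $4h(p)+2\varepsilon(p)$. The constant term needs two more. Finally, if $w(p)=0$, then $\bir$ and $\dth$ vanish on both vertical edges or on both horizontal edges at $p$, and so all of the terms above vanish.
\end{proof}

A \emph{cell} is a nonempty, relatively open, convex polyhedral subset $\sigma$ of $\HH$. Let $A(\sigma)$ be the set of $p\in G$ such that $p^*$ crosses $\sigma$. Every other grid point has the same position with respect to all lines of $\sigma$.

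Let $p\in A(\sigma)$, and let $J$ be a right-continuous step function associated to $p$, such as $J_p$ or one of its tracks. We define its \emph{clipping} $J^\sigma$ as follows.
\begin{itemize}
\item If $\dim\sigma=2$, the slopes of the lines in $p^*\cap\sigma$ form an open interval. Then $J^\sigma$ agrees with $J$ on this interval and has no breakpoints outside it.
\item If $\dim\sigma=1$, then $p^*\cap\sigma$ is a single line, of slope $\theta_0$ say, and $J^\sigma$ is constant. Its value is $J(\theta_0)$ if $\sigma$ is vertical. Otherwise it is the limit of $J$ at $\theta_0$ from the side on which $p^*$ lies above $\sigma$.
\end{itemize}

\begin{lemma}\label{lem:local}
For each cell $\sigma$ of positive dimension there is a combination of types $C_\sigma$ such that, for all $\ell=(\theta,\xi)\in\sigma$,
\begin{equation}\label{eq:local}
T(\ell)=C_\sigma+\sum_{p\in A(\sigma)}z_p(\ell)\,J_p^\sigma(\theta).
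\end{equation}
\end{lemma}
\begin{proof}
Each $\chi_e$ is the difference of the values of $z$ at the two ends of $e$, where an end at infinity has the constant value $0$ or $1$. Since $z_p^2=z_p$, formula \eqref{eq:T} can be written as
\[T=c+\sum_pc_pz_p+\sum_{\{p,q\}}c_{pq}z_pz_q.\]
Let $s_{pq}(\theta)$ be the value of $z_q$ on the line through $p$ of slope slightly greater than $\theta$. Then $J_p=c_p+\sum_{q\ne p}c_{pq}s_{pq}$.

Suppose first that $\dim\sigma=2$. By linearity it is enough to treat each monomial. Linear monomials are immediate. If $q\notin A(\sigma)$, then $z_q$ is constant on $\sigma$, and this constant equals $s^\sigma_{pq}$ for every $p\in A(\sigma)$. It remains to show that for distinct $p,q\in A(\sigma)$, the function
\begin{equation}\label{eq:pair}
z_pz_q-z_ps^\sigma_{pq}-z_qs^\sigma_{qp}
\end{equation}
is constant on $\sigma$.

If $p^*$ and $q^*$ meet in $\sigma$, clipping does not change $s_{pq}$ or $s_{qp}$. At each slope, exactly one of the two equals $1$. If it is $s_{pq}$, then $z_p\le z_q$ on all lines of that slope, and symmetrically for $s_{qp}$. So \eqref{eq:pair} is zero.

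If $p^*$ and $q^*$ do not meet in $\sigma$, then $s^\sigma_{pq}$ is the constant value of $z_q$ on $p^*\cap\sigma$, and likewise for $s^\sigma_{qp}$. The part of $\sigma$ where $z_p\ne s^\sigma_{qp}$, together with $p^*\cap\sigma$, is convex and disjoint from $q^*$. Hence $z_q=s^\sigma_{pq}$ there. Thus $(z_p-s^\sigma_{qp})(z_q-s^\sigma_{pq})=0$ on $\sigma$, and \eqref{eq:pair} is constant.

Now let $\dim\sigma=1$. If $\sigma$ is vertical, apply the previous case to the cell $\HH$. The terms with $p\notin A(\sigma)$ are constant on $\sigma$. If $\sigma$ is not vertical, choose a two-dimensional cell $\sigma'$ with lower boundary $\sigma$, so thin that $A(\sigma')=A(\sigma)$ and no two dual lines meet in it. Then $J_p^{\sigma'}=J_p^\sigma$. For $\ell\in\sigma$, the line $\ell^+$ lies in $\sigma'$ and has the same slope, template and values $z_p$ as $\ell$. So the formula for $\sigma'$ gives the formula for $\sigma$.
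\end{proof}

\subsection{Definition and Size}
Let $K$ be the least power of two with $K\ge5m$. A \emph{scale} is a power of two $k$ with $\log\kappa\le k\le K$. For each scale, put
\[w_k(p)=\min(\varepsilon(p),k+1)+\begin{cases}\min(v(p),h(p))&\text{if }\delta(p)\le12k,\\0&\text{otherwise,}\end{cases}\]
and $W_k=\sum_pw_k(p)$. By Lemma~\ref{lem:walls}, $w_K=w$.

Take a cutting with threshold $k$ of the lines $p^*$, with weights $w_k(p)$. The \emph{cells of scale $k$} are the interiors, open sides and vertices of its leaves, intersected with $\HH$. A line crossing a side of a triangle also crosses its interior. So every cell $\sigma$ of scale $k$ satisfies
\begin{equation}\label{eq:threshold}
\sum_{p\in A(\sigma)}w_k(p)\le k.
\end{equation}
Choose a \emph{reference line} $\ell_\sigma\in\sigma$, and call $\sigma$ \emph{live} if $\ell_\sigma$ has at most $2k$ bars.

\begin{lemma}\label{lem:live}
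Let $\sigma$ be a cell of scale $k$. If some line of $\sigma$ has at most $k$ bars, then $\sigma$ is live. If $\sigma$ is live and has positive dimension, then $w_k=w$ on $A(\sigma)$, and $C_\sigma$ has $O(k)$ nonzero terms.
\end{lemma}
\begin{proof}
By \eqref{eq:threshold}, $\varepsilon(p)\le k$ for $p\in A(\sigma)$. So the cap in $w_k$ has no effect there, and $\sum_{A(\sigma)}\varepsilon(p)\le k$. By Lemma~\ref{lem:lip}, the number of bars varies by at most $k$ on $\sigma$. This proves the first claim.

If $\sigma$ is live, all of its lines have at most $3k$ bars. Each $p\in A(\sigma)$ lies on one of them, so $\delta(p)\le12k$ and $w_k(p)=w(p)$. The sum in \eqref{eq:local} therefore involves $O(k)$ tracks.

It remains to count the types in $T(\ell_\sigma)$. At most $2k$ of them give nonempty intervals. The others are of the form $\ty{H_p}{V_p}$ with $p\in\ell_\sigma$, and $w(p)>0$ by Lemma~\ref{lem:tracks}. At most $k$ such $p$ lie in $A(\sigma)$, and at most one has $p^*\supset\sigma$.
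\end{proof}

\begin{definition}
The \emph{layer} $\Cut_k$ consists of the tree of the cutting, with the following data at its live cells.
\begin{itemize}
\item A live vertex stores its barcode.
\item Any other live cell $\sigma$ stores $C_\sigma$ and the $O(k)$ clipped tracks of the jumps in \eqref{eq:local}, each with its point $p$. The lists of breakpoints are prepared for fractional cascading.
\end{itemize}
The \emph{augmented cutting} $\Cut(M)$ consists of the layers at all scales, together with the barcode of one horizontal line in each row of boxes and one vertical line in each column. Each type that occurs has a single record, containing a counter, and all of its occurrences point to this record.
\end{definition}

\begin{lemma}\label{lem:sum}
We have $W_k=O(\sqrt{m\kappa k})$ and $\sum_kW_k^2/k=O(m\kappa)$, where $k$ ranges over the scales.
\end{lemma}
\begin{proof}
Write $W_k=E_k+U_k$ according to the two terms of $w_k$. By Lemma~\ref{lem:walls}, $E_k\le\min(5m,2\kappa k)$. This gives both bounds for $E_k$, since $\min(m^2/k,\kappa^2k)$ decays geometrically on either side of $k=m/\kappa$.

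For $j\ge1$, let $\kappa_j$ count the $p$ with $2^{j-1}<\delta(p)\le2^j$. Points with $\delta(p)\le1$ do not contribute to $U_k$. Since $\min(v,h)\le\sqrt{vh}$, Lemma~\ref{lem:shallow}(ii) and the Cauchy--Schwarz inequality give
\[U_k\le\sum_{2^j\le24k}\sqrt{6m2^j\kappa_j}.\]
A second application of Cauchy--Schwarz gives
\[\frac{U_k^2}k\le\frac{6m}k\Big(\sum_{2^j\le24k}2^{j/2}\Big)\Big(\sum_{2^j\le24k}\kappa_j2^{j/2}\Big)=O(m)\sum_{2^j\le24k}\kappa_j\sqrt{2^j/k}.\]
For fixed $j$, the sum of $\sqrt{2^j/k}$ over the scales $k\ge2^j/24$ is $O(1)$. As $\sum_j\kappa_j\le\kappa$, we get $\sum_kU_k^2/k=O(m\kappa)$. This implies the bound on each $U_k$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The layer $\Cut_k$ has $O(1+W_k^2/k^2)$ nodes and cells. Each takes $O(k)$ space, apart from breakpoints. Only points with $w(p)=w_k(p)$ contribute tracks, so $O(W_k)$ tracks are involved. A breakpoint of a track of $p$ determines a point of $p^*$. It is kept only by the two-dimensional cell containing this point, if there is one. Hence the size of the layer is
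\begin{equation}\label{eq:layer}
O\big(k+W_k^2/k+W_k\sqrt\kappa\big).
\end{equation}
By Lemma~\ref{lem:sum}, the last term is $O(\kappa\sqrt{mk})$, and the sum of \eqref{eq:layer} over all scales is $O(m\kappa)$. The axis-parallel barcodes take space $O(mn)=O(m\kappa)$.
\end{proof}

\section{Querying the Augmented Cutting}\label{sec:query}
To query the layer $\Cut_k$ with $\ell\in\HH$, we descend its tree to a cell $\sigma$ containing $\ell$. Since $\min(v,h)\le\delta$, we have $w_k(p)=O(k)$. Thus $W_k/k=O(\kappa)$, and the descent takes time $O(\log\kappa)$.

If $\sigma$ is not live, the query \emph{fails}. If $\sigma$ is a live vertex, we return its barcode. Otherwise, we locate the slope of $\ell$ in all tracks of $\sigma$ by fractional cascading and evaluate \eqref{eq:local}. Equal types are collected in their counters, which are reset afterwards. This yields $T(\ell)$, and hence $\B^\ell$.

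Since $k\ge\log\kappa$, a query of $\Cut_k$ takes time $O(k)$. By Lemma~\ref{lem:live}, it succeeds whenever $|\B^\ell|\le k$.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
For $\ell\in\HH$, query the layers in increasing order until one succeeds. The last scale used is at most $2\max(\log\kappa,|\B^\ell|)$, and the costs form a geometric series. For an axis-parallel line, find its row or column of boxes by binary search and copy the stored barcode.
\end{proof}

\section{Computing the Augmented Cutting}\label{sec:compute}

\subsection{Rank Tests}
The function $\rk$ depends on four coordinates. We treat three of them by divide and conquer, and record the fourth in the positions of pivots.

\begin{lemma}\label{lem:tests}
In time $O(m^\omega n^{3-\omega})$ and memory $O(m^2+mn^2)$, one can build tables that decide any inequality $\rho_e(b)\ge j$ or $\rho^e(a)\ge j$ in constant time.
\end{lemma}
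\begin{proof}
Order the $c$ columns of $Q$ by increasing $y$-coordinate. For a subspace $U\subset\F^c$, let $P(U)$ be the set of positions of the first nonzero entries of its vectors. Then $|P(U)\cap[1,i]|$ is the dimension of the projection of $U$ to the first $i$ coordinates. Consider three sequences in $\F^c$:
\begin{itemize}[itemsep=0pt]
\item the rows of $Q$, by decreasing $x$-coordinate;
\item the rows of $Q$, by decreasing $y$-coordinate;
\item the unit vectors, by decreasing $x$-coordinate of the corresponding column.
\end{itemize}
Pad them with zero vectors to a common length $s_0\in[m,2m)$ that is a power of two. For $t\in\{0,\dots,s_0\}^3$, let $U_t$ be spanned by their prefixes of lengths $t_1,t_2,t_3$. The sets $P_t=P(U_t)$ grow with $t$.

\emph{Reduction to pivots.} For boxes $a\le b$, let $t(a,b)$ select the rows whose grade is not at most $a$, and the unit vectors of the columns whose grade lies to the right of $b$. It depends only on $a$ and the horizontal position of $b$. Let $c(b)$ count the columns whose grade does not lie above $b$, and put
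\[\psi(a,b)=|P_{t(a,b)}\cap[1,c(b)]|.\]
Up to a term depending only on $b$, this is the rank of the submatrix of $Q$ with row grades $\not\le a$ and column grades $\le b$. Therefore
\[\rk(a,b)=\dim(F'_a+\im\eta_b)-\dim\im\eta_b=\dim F'_a+\psi(a,b)-\psi(\bot,b).\]

The indices $t(a,b)$ lie in a product subset of the cube with $O(n)$ values in each coordinate. We store the sorted difference $P_{t'}\setminus P_t$ for all neighbors $t\le t'$ in this subset. These pairs lie on $O(n^2)$ axis-parallel lines of the cube, and the differences along one line have total size at most $m$. So the tables have size $O(mn^2)$ and can be radix sorted in that time. From them we also tabulate $\psi(\bot,b)$, and we tabulate $\dim F'_a$ directly.

Up to sign and tabulated terms, $\rho_e(b)$ is now the number of elements of one stored difference that are at most a given threshold. The same holds for $\rho^e(a)$ when $e$ is vertical. Comparing such a number with $j$ requires one array entry. For $\rho^e$ with $e$ horizontal, we repeat the construction with the axes exchanged.

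\emph{Computing the differences.} We recursively divide the cube into eight subcubes of half the side length. Consider a subcube $[t,t']$ of side $s$. Reduce its $3s$ vectors modulo $U_t$, so that they vanish at the positions $P_t$. If $Y$ is spanned by any subset of the reduced vectors, then $P(Y)$ is disjoint from $P_t$, and counting dimensions gives
\[P(U_t+Y)=P_t\sqcup P(Y).\]
In particular $P(Y)\subset P_{t'}\setminus P_t$. So deleting all positions outside $P_{t'}\setminus P_t$ does not change $P(Y)$. The subcube thus becomes an instance of the same problem, with $3s$ vectors and at most $3s$ positions, which keep their original names. It is obtained from the parent instance by a constant number of reduced echelon forms and matrix products, in time $O(s^\omega)$ \cite{JPS}.

We visit, depth first, only the subcubes that meet one of the $O(n^2)$ relevant lines. Those of side $s$ number $O(\min(m^3/s^3,\,n^2m/s))$. Their total cost is $O(\min(m^3s^{\omega-3},\,n^2ms^{\omega-1}))$. This decays geometrically on either side of $s=m/n$, where it equals $O(m^\omega n^{3-\omega})$. The recursion itself uses $O(m^2)$ memory.
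\end{proof}

\subsection{Building the Layers}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We show that, given Lemma~\ref{lem:tests}, the remaining work takes time $O(mn^2)$. This suffices because $n\le2m$. Note that $\kappa\le n^2$.

\emph{Weights and tracks.} Any one value of $\rho_e$ or $\rho^e$ is found with $O(m)$ tests. This gives $\bir$, $\dth$, $v$, $h$, $\varepsilon$ and the constant terms of the jumps in time $O(m\kappa)$. Routes correspond to paths of boxes from $\bot$ to $\top$ with rightward, upward and diagonal steps, and the number of walls met is additive over the steps. So two shortest path computations in an acyclic graph give all depths in time $O(\kappa)$.

Each staircase in Lemma~\ref{lem:tracks} is traced with $O(n)$ tests, which lists its corners in order of slope. There are $O(W_K)=O(m\sqrt\kappa)$ tracks, so this takes time $O(mn^2)$.

The bars of a single line avoiding $G$ are found in time $O(mn)$: for each edge $e$ that it crosses and each $j\le\bir(e)$, scan along the line until $\rho_e<j$. We use this for the $O(n)$ axis-parallel barcodes.

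\emph{Clipping.} Fix a scale $k$. Compute its weights in time $O(\kappa)$, and its cutting by Theorem~\ref{thm:cutting}. Consider the $O(W_k)$ tracks of the points with $w_k(p)=w(p)$. For each node $\tau$, and each such track with $p^*$ crossing the interior of $\tau$, we find the range of breakpoints lying in that interior. We do so by binary search within the range found for the parent.

At level $i$ there are $I_i=O(W_k\varrho^i)$ searches, in ranges of total length $O(W_k\sqrt\kappa)$. Since $\log(2+x)=O(1+\sqrt x)$, Cauchy--Schwarz bounds their cost by
\[O\Big(I_i+\sqrt{I_iW_k\sqrt\kappa}\Big).\]
These bounds grow geometrically with $i$, and their sum is within \eqref{eq:layer}. The ranges at the leaves give the clipped tracks of the two-dimensional cells. The value needed for a side of a leaf is at most one position away from an end of the corresponding range.

\emph{The top layer.} At scale $K$ all tracks are present. Choose a reference line in the interior of each node that meets $\HH$, and compute the template at the root directly. The template of a child follows from that of its parent by \eqref{eq:local}, applied to the interior of the parent. This takes time $O(m)$, plus one binary search in each range of the parent. So the total is again within \eqref{eq:layer}.

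We also need the templates of the reference lines on the sides and vertices of leaves. Treat each such line $\ell$ as follows. Descend the tree with a symbolic perturbation of $\ell^+$ that lies in the interior of a leaf $\tau$ and has the same values $z_p$ as $\ell$. Then evaluate \eqref{eq:local} in $\tau$ by fractional cascading. This gives $T(\ell)$ in time $O(K)$.

\emph{The lower layers.} We build these in decreasing order of scale. For each cell $\sigma$ of scale $k$, query $\Cut_{2k}$ with $\ell_\sigma$, in time $O(k)$. If the query fails, then $\ell_\sigma$ has more than $2k$ bars, and $\sigma$ is not live. Otherwise we obtain $\B^{\ell_\sigma}$ and can decide whether $\sigma$ is live.

If $\dim\sigma>0$, we choose $\ell_\sigma$ not to be a vertex of $\Cut_{2k}$, so that the query also returns $T(\ell_\sigma)$. Such choices can be made by sorting the coordinates of those vertices, at a cost of $O(\log\kappa)=O(k)$ per vertex and per cell.

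At every scale, $T(\ell_\sigma)$ determines $C_\sigma$ by \eqref{eq:local}, and fractional cascading is set up in linear time. Each layer is therefore built in time $O(\kappa)$ plus \eqref{eq:layer}, and the total over all scales is $O(m\kappa)$.
\end{proof}

\section{Coarse Grids}\label{sec:coarse}
We now prove Theorem~\ref{thm:coarse}. The table of all $\mu(e,f)$ has size $O(\kappa^2)$. So it is enough to give each line a short list of candidate types, whose multiplicities can then be looked up.

\begin{lemma}\label{lem:candidates}
For each $k\ge1$ there are non-negative integers $u(p)$, for $p\in G$, with sum $O(\kappa\sqrt k)$ and the following property. Let $\sigma$ be a two-dimensional cell, and consider the lines of $\sigma$ that avoid $G$ and have at most $k$ bars. The number of types occurring in their templates is
\[O\Big(k+|A(\sigma)|^2+\sum_{p\in A(\sigma)}u(p)\Big).\]
\end{lemma}
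\begin{proof}
Index the boxes by pairs of integers, and call a box $b$ \emph{low} if $\dim M_b\le k$. For a low box $b$, let $b'$ be the nearest low box below it in its column. For $c\ge b$, put
\[\phi_b(c)=\big[\rk(b,c)-\rk(b',c)\big]+\big[\rk(b-(1,0),c)-\rk(b'-(1,0),c)\big].\]
A bracket is omitted if it involves a box that does not exist. By \eqref{eq:frob}, each bracket is non-negative and nonincreasing in $c$. Let $\gamma(b)$ be the largest $D\ge0$ such that the box $b+(0,D)$ exists and $\phi_b(b+(0,D))\ge D$. We need two facts about $\gamma$.

First, $\sum_b\gamma(b)=O(\kappa\sqrt k)$. For $1\le D\le\kappa_y$, cut the columns into $O(\kappa/D)$ windows of at most $D$ consecutive boxes. Let $b^*$ be the highest low box in a window. The sum of $\phi_b(b^*)$ over the low boxes of the window telescopes to at most $2\dim M_{b^*}\le2k$. Each $b$ with $\gamma(b)\ge D$ contributes at least $D$ to it. So $O(\kappa k/D^2)$ boxes have $\gamma(b)\ge D$. Summing over $D>\sqrt k$, and using the trivial bound $O(\kappa)$ for each $D\le\sqrt k$, proves the claim.

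Second, among the horizontal edges $f$ with $f^-\ge b$ that a given line crosses, $\phi_b$ drops across at most $2\gamma(b)+1$. Indeed, suppose that it drops across $2D$ of them. The box $c$ just after the $D$th drop satisfies $c\ge b+(0,D)$ and $\phi_b(c)\ge D$. Hence $\gamma(b)\ge D$.

Exchanging the axes, and dualizing $M$ while reversing the order of the boxes, gives four versions of $\gamma$ in all. Let $u(p)$ be the sum of the four versions over the low boxes with corner $p$. Then $\sum_p u(p)=O(\kappa\sqrt k)$.

Now fix one line $\ell_0$ among those in the statement. Call an edge \emph{fixed} if all lines of $\sigma$ avoiding $G$ cross it, and \emph{variable} if only some of them do. A variable edge has an endpoint in $A(\sigma)$. A type arising from two fixed edges, or from a fixed edge and $\infty$, occurs on $\ell_0$, so there are at most $k$ of these. The pairs involving no fixed edge give $O(|A(\sigma)|^2)$ types. By the four symmetries, it remains to count the types $\ty ef$ in which the birth edge $e$ is variable and the death edge $f$ is fixed and horizontal. Since $e$ is crossed by a line with at most $k$ bars, $e^-$ and $e^+$ are low.

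If $e$ is horizontal and $b=e^+$, then $b'=e^-$. So $\mu(e,f)>0$ implies that $\phi_b$ drops across $f$.

Suppose that $e$ lies on a vertical gridline $g$. The edges of $g$ crossed by lines of $\sigma$ are consecutive, and all are variable. Let $e_1,e_2,\dots$ be those among them whose right box is low, from bottom to top. They include $e$ and the edge crossed by $\ell_0$. If $\ty gf$ does not occur on $\ell_0$, then $\mu(e_i,f)\ne\mu(e_{i-1},f)$ for some $i$. For $b=e_i^+$ we have $b'=e_{i-1}^+$, and $\mu(e_i,f)-\mu(e_{i-1},f)$ is the difference between the drops of the two brackets of $\phi_b$ across $f$. So again $\phi_b$ drops across $f$.

All fixed edges are crossed by $\ell_0$. By the second fact, each variable edge $e$ with $e^+$ low is charged for at most $2\gamma(e^+)+1$ types. This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
For each power of two $k<n^2$, take a cutting with threshold $k$ for the weights $\lceil\sqrt k\rceil+u(p)$. It has $O(1+\kappa^2/k)$ leaves. Each of the resulting two-dimensional cells $\sigma$ has $|A(\sigma)|\le\sqrt k$, so Lemma~\ref{lem:candidates} gives it a list of $O(k)$ types. We store this list, the set $A(\sigma)$, a reference line avoiding $G$, and the edge at which the reference line crosses each gridline in the list. This takes space $O(\kappa^2)$ for each of the $O(\log\kappa)$ values of $k$.

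We also store the table of $\mu$, the axis-parallel barcodes with multiplicities, and the arrangement of all dual lines with a point location structure \cite{ST}. These have size $O(\kappa^2)$. For each face of the arrangement, let $k$ be the least power of two that is at least its number of bars. If $k<n^2$, the face points to a cell $\sigma$ for that $k$ which meets it.

Given $\ell\in\HH$, locate the face containing $\ell^+$ and follow its pointer. Only points of $A(\sigma)$ can lie between $\ell^+$ and the reference line. Each one that does shifts the crossed edge by one on its two gridlines. So in time $O(k)$ we find the edges crossed by $\ell^+$ on all listed gridlines, and look up the multiplicities of the listed types. If the face has no pointer, it has at least $n^2/2$ bars, and we examine all $O(n^2)$ types directly.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

\subsection{The Model}
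A \emph{pointer structure} for $M$ is a rooted directed graph of out-degree at most two, in which each node carries at most one type. Its \emph{size} is its number of nodes. For a line $\ell\in\HH$ avoiding $G$, the \emph{query cost} is the least number of nodes in a subtree that starts at the root and carries every type occurring in $T(\ell)$.

This is the model of \cite{chazelle90,CR}, with types as the reported objects. The query algorithm may use any amount of computation and side information to decide which pointers to follow. A pair of grid points in a barcode template of \cite{LW} accounts for at most four types. So the augmented arrangement fits the model up to constant factors, as do our two structures.

We will construct a module with many lines, any large group of which has few types in common among a distinguished set of types. We may assume $|\F|\ge3$. For $\F_2$, carry out the construction over $\F_4$ and restrict scalars. This doubles the size of the presentation and all multiplicities, and our estimates allow for it.

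\subsection{The Modules}
Fix integers $L\ge9$ and $1\le t\le N$, with $N$ divisible by $8$. Index the coordinates of $\F^L$ by $0,\dots,L-1$. For each $u\in\{0,\dots,t-1\}$, we define a module $M^u$ from permutations $\pi^u_1,\dots,\pi^u_N$ of these indices, to be chosen later. Let $\pi^u_0$ be the identity.

Let $B_j$ be an invertible monomial matrix with underlying permutation $(\pi^u_{j-1})^{-1}\pi^u_j$, such that $I+B_j$ is invertible. Such a matrix exists: each cycle contributes a factor $1\pm c$ to $\det(I+B_j)$, where $c$ is the product of its entries, and $|\F|\ge3$. Put
\[\Theta_j(X)=(XI+B_1)\cdots(XI+B_j).\]
This matrix polynomial is monic of degree $j$ and is invertible at $0$ and at $1$. The matrix $\Theta_j(0)$ is monomial, with permutation $\pi^u_j$.

Let $E$ be the space of vectors in $\F[X]^L$ of degree less than $4N$. For nonzero $f\in E$, define the following numbers:
\begin{itemize}[itemsep=0pt]
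\item $d(f)$ is its degree, and $s(f)$ is the last nonzero position of its leading coefficient;
\item $k(f)$ is its order at $0$, and $s'(f)$ is the last nonzero position of the coefficient of $X^{k(f)}$;
\item $j(f)$ is the largest $j\le N$ with $f\in\Theta_j\F[X]^L$;
\item $l(f)$ is the largest $l\le N$ such that $(X-1)^l$ divides $f$.
\end{itemize}
With $\epsilon=1/(5NL)$, put
\begin{align*}
g(f)&=\big(-10N+u+d(f)+\epsilon s(f),\ -j(f)\big),\\
r(f)&=\big(10N-k(f)+\epsilon s'(f),\ N-l(f)\big).
\end{align*}
Let $F'_a=\{0\}\cup\{f:g(f)\le a\}$ and $F_a=\{0\}\cup\{f:r(f)\le a\}$. The sublevel sets of each of the four coordinate functions form a filtration of $E$ by subspaces. Any two finite filtrations of a vector space have a common adapted basis. So $F$ and $F'$ are free modules of rank $4NL$. Every value of $g$ is less than every value of $r$, so $F\subset F'$.

We set $M^u=F'/F$ and $M=\bigoplus_uM^u$. Then $M$ has a presentation with at most $8NLt$ rows and as many columns, on a grid of at most $9NL(2N+1)\le27N^2L$ points. For $0\le i<5N$ and $0\le k<4N$, write $[i,s;k,s']$ for the type formed by the vertical lines
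\[x=-10N+i+\epsilon s\qquad\text{and}\qquad x=10N-k+\epsilon s'.\]

\subsection{The Query Lines}
Let $\mathcal L$ consist of the $(N/8)^2$ lines
\[\ell(x)=\frac{\alpha x}{5N}+\xi+\frac1{10N},\qquad \alpha,\xi\in\mathbb Z,\quad \frac N8\le\alpha<\frac N4,\quad0\le\xi<\frac N8.\]
Their slopes lie in $[1/40,1/20]$. When $x$ is within $1/(5N)$ of an integer, $\ell(x)$ is not an integer. In particular, these lines avoid the grid. For $0\le i\le5N$ and $0\le k<2N$, put
\[j_\ell(i)=-\lfloor\ell(-10N+i)\rfloor\in[1,N],\qquad l_\ell(k)=N-\lfloor\ell(10N-k)\rfloor\in[0,N].\]
Call $(i,k,u)$ a \emph{match} for $\ell$ if
\begin{equation}\label{eq:match}
i-j_\ell(i)=u+k+l_\ell(k).
\end{equation}
In this case, we say that the $L$ types $[i,s;k,\pi^u_j(s)]$, with $j=j_\ell(i)$, are \emph{marked} for $\ell$.

\begin{lemma}\label{lem:marked}
Each $\ell\in\mathcal L$ has at least $NLt$ marked types, and all of them occur in $T(\ell)$.
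\end{lemma}
\begin{proof}
Fix $u$. The left side of \eqref{eq:match} increases strictly with $i$, from a negative value to at least $4N$, and it skips at most $N$ integers. The right side takes $2N$ distinct values in $[0,4N)$. So there are at least $N$ matches for each $u$. Since $\ell$, $i$ and $k$ determine $u$, different matches give different types.

Fix a match, and write $j=j_\ell(i)$, $l=l_\ell(k)$ and $d=i-u=j+k+l<4N$. For $-1\le s,s'<L$, let $a$ and $b$ be the points of $\ell$ with $x$-coordinates $-10N+i+\epsilon s$ and $10N-k+\epsilon s'$. In the summand $M^u$, we have
\[\rk(a,b)=\dim F'_a-\dim(F'_a\cap F_b).\]
A vector in this intersection has degree at most $d$, lies in $\Theta_j\F[X]^L$, and is divisible by $X^k(X-1)^l$. Since $\Theta_j$ is monic and is invertible at $0$ and $1$, these three conditions say that the vector is
\[X^k(X-1)^l\,\Theta_j(X)\,v\qquad\text{for some }v\in\F^L.\]
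Its coefficient of $X^d$ is $v$, and its coefficient of $X^k$ is $\pm\Theta_j(0)v$. The remaining conditions for membership are that these vanish after positions $s$ and $s'$, respectively. Hence
\[\dim(F'_a\cap F_b)=|\{\,0\le\nu\le s:\pi^u_j(\nu)\le s'\,\}|.\]
By inclusion--exclusion, $M^u$ has a bar of type $[i,s;k,\pi^u_j(s)]$ on $\ell$ for every $s$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $\kappa\ge20N^2L^2$ and $c=\lceil240\log\kappa/\log L\rceil$. The permutations can be chosen so that any $c$ types are simultaneously marked for fewer than $c^3$ lines of $\mathcal L$.
\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly at random. Fix a set $\Sigma$ of $c$ types $[i,s;k,s']$. There are at most $\kappa^c$ such sets. Call $\ell$ \emph{eligible} if the pair $(i,k)$ of each type in $\Sigma$ extends to a match for $\ell$. This does not depend on the permutations. For an eligible line, each type in $\Sigma$ is marked exactly when one equation $\pi^u_j(s)=s'$ holds. We then say that the line \emph{uses} the permutation $\pi_j^u$ for that type.

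A given type and permutation are used in this way by at most one line. Indeed, $i,k,u,j$ determine $l_\ell(k)$ by \eqref{eq:match}. They therefore determine the integer parts of $\ell$ at two abscissae that are at least $10N$ apart. Two distinct lines of $\mathcal L$ differ by at least $1$ at one of these abscissae.

So an eligible line shares a permutation with fewer than $c^2$ other eligible lines. Among any $c^3$ eligible lines, we can greedily find $c$ that use pairwise disjoint sets of permutations.

For a fixed line, at most $40$ values of $i$ have the same $j_\ell(i)$, and $i$ and $u$ determine $k$. So if the $c$ equations of an eligible line are consistent, they involve at least $c/40$ distinct triples $(u,j,s)$. A random permutation takes $q$ prescribed values with probability at most $(L-q)!/L!\le(3/L)^q\le L^{-q/2}$. Hence all types of $\Sigma$ are marked for the line with probability at most $L^{-c/80}\le\kappa^{-3}$.

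For $c$ lines using disjoint sets of permutations, these events are independent. There are at most $\kappa^c$ choices of $c$ lines. So the conclusion fails with probability at most $\kappa^c\cdot\kappa^c\cdot\kappa^{-3c}<1$.
\end{proof}

\subsection{Counting Nodes}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replacing $m$ by $\min(m,\kappa)$, we may assume $m\le\kappa\le m^2$. We may also assume that $\kappa$ is large and that $\lambda\le\frac1{16}\log\kappa$. Otherwise, the claimed bound is at most $1$ for a suitable $C$.

Put $L=2^{\lceil\sqrt{\lambda\log\kappa}\,\rceil}\le2\kappa^{1/4}$. Let $N$ be the largest multiple of $8$ that is at most $\sqrt\kappa/(16L)$, and let $t=\min(N,\lfloor m/\sqrt\kappa\rfloor)$. Take the module given by Lemma~\ref{lem:random}. It has at most $16NLt\le m$ rows and columns, and at most $\kappa$ grid points. With $q=NLt$, we have
\[q\ge\max(c,\log\kappa),\qquad |\mathcal L|\,q=\Omega(m\kappa/L^3),\qquad\lambda c=O\big(\sqrt{\lambda\log\kappa}\big).\]

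Consider a pointer structure of size $S$ with the stated query cost. A line $\ell\in\mathcal L$ has at most $8q$ bars. So it has a query tree with at most $9\lambda q$ nodes. By Lemma~\ref{lem:marked}, we can select $q$ nodes of this tree that carry distinct marked types.

Cut an Euler tour of the tree into $\lfloor q/c\rfloor\ge q/(2c)$ pieces, each containing the first visits to at least $c$ selected nodes. At least half of the pieces have length at most $72\lambda c$. Thus $\ell$ has at least $q/(4c)$ disjoint sets of $c$ marked types, each carried by a rooted subtree with $O(\lambda c)$ nodes.

Since the out-degree is at most two, each node is the root of $2^{O(\lambda c)}$ such subtrees. Altogether, these subtrees carry at most $S\cdot2^{O(\lambda c)}$ sets of $c$ types. By Lemma~\ref{lem:random}, each set is counted for fewer than $c^3$ lines. Therefore
\[S\ \ge\ \frac{|\mathcal L|\,q}{4c^4}\cdot2^{-O(\lambda c)}\ \ge\ m\kappa\cdot2^{-O(\sqrt{\lambda\log\kappa})}.\qedhere\]
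\end{proof}

\end{document}
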